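\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\M{\mathcal M}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\Aut{\mathrm{Aut}}

\begin{document}

\title[Induced actions and exact groups]{Induced actions, exact groups and the Hilbert cube shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite discrete group. We prove that $G$ is exact if and only if the action induced by the full $2$-shift on its space of probability measures has the shadowing property. Exactness is also equivalent to the induced maps of open factor maps with relative specification being open uniformly along orbits. We then prove a version of Keller's theorem for every $G$: a convex system is a direct factor of the Hilbert cube shift if and only if it is an equivariant retract of it, and the same holds over any base. As a consequence, the induced system of every nontrivial full shift is conjugate to the Hilbert cube shift when $G$ is free-by-amenable. For the $2$-shift this fails when $G$ is not exact, and also for the exact groups $SL_n(\Z)$, $n\geq3$.
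\end{abstract}

\maketitle

\section{Introduction}

Entropy, and local refinements of it such as Blanchard's uniformly positive entropy (u.p.e.) \cite{Bl}, have been the main tools for comparing a dynamical system with the system it induces on probability measures. The comparison was begun by Bauer and Sigmund \cite{BS}. Glasner and Weiss \cite{GW} proved that zero entropy is inherited by the induced system, and Kerr and Li \cite{KL} proved the same for nullness. Bernardes, Darji and Vermersch \cite{BDV} showed that u.p.e.\ passes in both directions. Liu and Wei \cite{LW} extended this to factor maps of amenable group actions over a fully supported base. They also proved that a map is open if and only if its induced map is open (compare \cite{DE}).

More recently, positive entropy was shown to force infinite mean dimension of the induced system by Burguet and Shi \cite{BuS}, Shi and Zhang \cite{SZ} and, for factor maps, Liu and Qiao \cite{LQ}. Li and Liu \cite{LL} determined the IE-tuples of the induced system. On the side of stability, Bernardes and Vermersch \cite{BV} showed that a non-transitive homeomorphism never induces a system with shadowing.

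These results compute invariants, and those on entropy require an amenable group. We take up two questions behind them. Which property of the acting group allows dynamical information to pass to the space of measures? And what is the induced system, up to conjugacy?

In this paper $G$ is any countably infinite discrete group. A \textbf{$G$-system} $(X,G)$ is a compact metric space on which $G$ acts by homeomorphisms. We write $\M(X)$ for its space of Borel probability measures, and $\widetilde\pi\colon\M(X)\to\M(Y)$ for the map induced by a factor map $\pi\colon X\to Y$. Other definitions are in Section \ref{sec:pre}. For shadowing, and for the dynamical form of the openness theorem of Liu and Wei, the first question has a complete answer.

\begin{thm}\label{main}
Let $\pi_0\colon\{0,1\}^G\times\{0,1\}^G\to\{0,1\}^G$ be the second projection. The following are equivalent.
\begin{itemize}
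\item[(1)] $G$ is exact.
\item[(2)] $(\M(\{0,1\}^G),G)$ has the shadowing property.
\item[(3)] $\widetilde\pi_0$ is open uniformly along orbits.
\item[(4)] For every open factor map $\pi$ with relative specification, $\widetilde\pi$ has relative shadowing and is open uniformly along orbits.
\end{itemize}
\end{thm}

Condition (2) says that probability distributions which are consistent on large windows of $G$ are, uniformly over $G$, close to the marginals of a single random field.

For the second question, let $Q=[0,1]^{\N}$. By Keller's theorem \cite{Ke}, $\M(X)$ is homeomorphic to $Q$ whenever $X$ is infinite. Equivariant versions for compact groups are due to Ageev \cite{Ag1,Ag2}. For a discrete group the natural model is the \textbf{Hilbert cube shift} $Q^G$.

\begin{thm}\label{keller}
Let $B$ be a $G$-system and $K$ a convex $B$-system. The following are equivalent.
\begin{itemize}
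\item[(1)] $K\times Q^G$ is conjugate to $B\times Q^G$ over $B$.
\item[(2)] $K$ is an equivariant retract of $B\times Q^G$ over $B$.
\end{itemize}
When they hold, $K$ itself is conjugate to $B\times Q^G$ over $B$ if and only if it has the general position property.
\end{thm}

Theorem \ref{keller} applies to every induced factor map, with $K=\M(X)$ and $B=\M(Y)$. For full shifts we obtain the following.

\begin{thm}\label{shifts}
Let $P$ be a compact metric space with at least two points.
\begin{itemize}
\item[(1)] $\M(P^G)$ is conjugate to $Q^G$ if and only if it is an equivariant retract of $Q^G$.
\item[(2)] This is the case if $G$ has a free normal subgroup, possibly trivial, with amenable quotient.
\item[(3)] For $P=\{0,1\}$ it is not the case if $G$ is not exact, or if $G=SL_n(\Z)$ with $n\geq3$.
\end{itemize}
\end{thm}

Part (2) covers amenable groups, free groups, surface groups and free-by-cyclic groups. Over these groups the induced system forgets the alphabet entirely. Linear groups are exact \cite{GHW}, so over $SL_3(\Z)$ the induced system of the $2$-shift has shadowing but is not a retract of any full shift over $Q$. We do not know a group-theoretic description of all the groups for which the conditions in (1) hold.

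Several ideas are borrowed. Rounding local distributions along a random partition is familiar in constraint satisfaction \cite{RWZ}. The local distributions in Section \ref{section 3} are those of Grigoriev \cite{Gr} and Schoenebeck \cite{Sc}, and random linear maps were used to detect non-amenability by Bartholdi \cite{Ba}. The obstruction for $SL_n(\Z)$ adapts the cocycle arguments of \cite{NPS,ISW}. The shrinking argument in the appendix is modelled on the work of Toru\'nczyk \cite{To} and Edwards \cite{Ed}, and it uses Klee's trick of storing a copy of a point in spare coordinates.

Section \ref{sec:pre} collects the definitions and tools. Theorems \ref{main}, \ref{keller} and \ref{shifts} are proved in Sections \ref{section 3}, \ref{section 4} and \ref{section 5}. Appendix \ref{app} proves an approximation theorem needed in Section \ref{section 4}.

\section{Preliminaries}\label{sec:pre}

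Maps between compact spaces are continuous, $\|f-f'\|$ is the uniform distance between two maps, and $e$ is the unit of $G$. Finite products carry the sum of the metrics.

\subsection{Full shifts and induced systems}
Fix weights $w_g>0$ with $\sum_{g\in G}w_g=1$. For a compact metric space $P$ of diameter at most $1$, the full shift $P^G$ has the action $(hx)_g=x_{gh}$ and the metric $\sum_gw_gd(x_g,x'_g)$. On $Q$ we use the metric $\sum_n2^{-n}|q_n-q'_n|$.

An \textbf{affine system} is a compact convex subset of a normed space on which $G$ acts by affine homeomorphisms. We use the norm metric, scaled to diameter at most $1$. The \textbf{induced system} $\M(X)$ is affine for the Kantorovich metric, in which $d(\mu,\nu)$ is the minimum of $\mathbb E\,d(x,x')$ over random points $x,x'$ with laws $\mu,\nu$.

\subsection{Shadowing and specification}
Let $S\subset G$ be finite. A family $(z_g)_{g\in G}$ in a $G$-system is an \textbf{$(S,\delta)$-pseudo-orbit} if $d(sz_g,z_{sg})\leq\delta$ for all $s\in S$ and $g\in G$. A point $z$ \textbf{$\eps$-traces} it if $d(gz,z_g)\leq\eps$ for all $g$.

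A factor map $\pi\colon X\to Y$ has \textbf{relative shadowing} if for every $\eps>0$ there are $S$ and $\delta>0$ such that, for every $y\in Y$, every $(S,\delta)$-pseudo-orbit with $\pi(z_g)=gy$ is $\eps$-traced by a point of $\pi^{-1}(y)$. When $Y$ is a point, this is the \textbf{shadowing property} of $X$. Full shifts have it, and it passes to equivariant retracts.

We say that $\pi$ has \textbf{relative specification} if for every $\eps>0$ there is a finite $S\ni e$ with the following property. If $A_1,\dots,A_n\subset G$ are finite, $SA_i\cap A_j=\emptyset$ for $i\neq j$, and $x_1,\dots,x_n$ lie in one fiber, then some $x$ in that fiber satisfies $d(gx,gx_i)\leq\eps$ for all $i$ and $g\in A_i$. By compactness this extends to countably many arbitrary sets $A_i$.

Put $d_\infty(\mu,\nu)=\sup_gd(g\mu,g\nu)$. The map $\widetilde\pi$ is \textbf{open uniformly along orbits} if for every $\eps>0$ there is $\delta>0$ such that, whenever $d_\infty(\widetilde\pi\mu,\nu)\leq\delta$, some $\mu'$ satisfies $\widetilde\pi\mu'=\nu$ and $d_\infty(\mu,\mu')\leq\eps$.

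\subsection{Exact groups}
The group $G$ is \textbf{exact}, or has property A, if for every finite $S$ and $\eps>0$ there are a finite $F\subset G$ and probability measures $m_g$ supported on $F^{-1}g$ such that $\|m_{sg}-m_g\|_1\leq\eps$ for all $s\in S$ and $g\in G$. Amenable groups are exact, and a group is exact if all its finitely generated subgroups are \cite[Chapter 5]{BO}. We use Elek's theorem that uniform local amenability implies property A, in the following form.

\begin{thm}[\cite{El}]\label{elek}
If a finitely generated group is not exact, then there is $h>0$ such that for every $R$ its Cayley graph has a finite nonempty subgraph in which every set $A$ of at most $R$ vertices has at least $h|A|$ edges leaving it.
\end{thm}

\subsection{Systems over a base}
Fix a $G$-system $B$. A \textbf{$B$-system} is a $G$-system with an equivariant map to $B$. A \textbf{$B$-map} is an equivariant map commuting with the maps to $B$, and a \textbf{$B$-conjugacy} is a bijective $B$-map. The $B$-maps between two $B$-systems form a complete metric space. A \textbf{convex $B$-system} is a closed invariant set $K\subset B\times P$, where $P$ is an affine system, whose fibers $K_b\subset P$ are nonempty and convex.

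Write $E=B\times Q^G$. A $B$-map into $E$ is determined by its coordinate at $e$, which is an arbitrary map into $Q$. So $E$ has the \textbf{extension property}: a $B$-map into $E$ from a closed invariant subset of a $B$-system extends to that system. By Dugundji's theorem, so does $B\times P^G$ for every compact convex $P$. Every $B$-system embeds in $E$, so it has the extension property if and only if it is a retract of $E$ over $B$.

We call $K$ \textbf{stably trivial over $B$} if $K\times Q^G$ is $B$-conjugate to $E$. We say that $K$ has the \textbf{general position property} if every $B$-map from a $B$-system into $K$ is a uniform limit of injective $B$-maps. Every $K\times Q^G$ has this property, since an embedding can be stored in remote coordinates of $Q$.

\begin{thm}\label{approx}
Let $K$ be a $B$-system with the general position property, and let $p\colon E\to K$ be a $B$-map such that, for every $\eps>0$:
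\begin{itemize}
\item[(P1)] there is a $B$-map $s\colon K\to E$ with $\|ps-\id\|<\eps$;
\item[(P2)] if $C\subset E$ is closed and invariant and $f\colon C\to E$ is a $B$-map with $\|pf-p|_C\|<\eps$, then there is a homotopy $H$ of $B$-maps from the inclusion to $f$ with $\operatorname{diam}pH(\{z\}\times[0,1])<\eps$ for all $z\in C$.
\end{itemize}
Then $p$ is a uniform limit of $B$-conjugacies.
\end{thm}

The proof is given in Appendix \ref{app}.

\section{$G$ is exact if and only if $\M(\{0,1\}^G)$ has shadowing}\label{section 3}

Let $(V,\mathcal E)$ be a finite graph. A \textbf{linear system} on it is a linear map
$$L=(L_v)_{v\in V}\colon(\F_2^k)^{\mathcal E}\to\bigoplus_{v\in V}\F_2^{r_v}$$
in which $L_v$ depends only on the edges at $v$. For $\lambda=(\lambda_v)$ in the target, $|\lambda|$ is the number of nonzero components. We call $b=(b_v)$ \textbf{$\eta$-satisfiable} if some $x$ has $L_vx=b_v$ for all but at most $\eta|V|$ vertices.

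\begin{lem}\label{linear}
Let $D,1/h\in\N$ and $\eta=h/(16D)$. There is $k$, depending only on $D$ and $h$, with the following property. Suppose that $(V,\mathcal E)$ has degrees at most $D$, and that every set $A$ of at most $R$ vertices has at least $h|A|$ edges leaving it. Then the graph carries a linear system with $r_v\leq kD$ such that:
\begin{itemize}
\item[(a)] if $|\lambda|\leq R$, then $L^T\lambda$ is nonzero on at least $h|\lambda|/8$ edges;
\item[(b)] a uniformly random $b$ is $\eta$-satisfiable with probability less than $1/2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k$ be a large multiple of $4/h$. Put $r_v=k(\frac12\deg v+\frac h4)$, and choose the maps $L_v$ independently and uniformly at random. Call a connected set $A$ of $s\leq R$ vertices \emph{bad} if some $\lambda$ with support exactly $A$ has $L^T\lambda$ nonzero on fewer than $hs/8$ edges.

Suppose that $A$ has $i$ inner edges and $o\geq hs$ outgoing edges. There are at most $2^{k(i+o/2+hs/4)}$ choices of $\lambda$. For each of them, the components of $L^T\lambda$ on these $i+o\leq Ds$ edges are independent and uniform. Hence $A$ is bad with probability at most
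$$2^{k(i+o/2+hs/4)}\cdot2^{Ds}\cdot2^{-k(i+o-hs/8)}\leq2^{(D-kh/8)s}.$$
A vertex lies in at most $D^{2s}$ connected sets of size $s$. So for large $k$ it lies in a bad set with probability at most $\eta$. Fix $L$ for which at most $\eta|V|$ vertices lie in bad sets, and delete the equations at those vertices by resetting $r_v=0$.

If $|\lambda|\leq R$, the connected components of the support of $\lambda$ are not bad, and they touch disjoint sets of edges. This gives (a).

For (b), there are at most $2^{k|\mathcal E|+|V|}$ choices of $x$ and of an exceptional set of at most $\eta|V|$ vertices. Outside such a set there remain at least $k|\mathcal E|+kh|V|/4-2\eta kD|V|$ scalar equations. So the probability is at most $2^{(1-kh/8)|V|}$, which is less than $1/2$ for large $k$.
\end{proof}

\begin{lem}\label{local}
In the setting of Lemma \ref{linear}, fix any $b$. There are probability measures $\mathbb P_W$ on $(\F_2^k)^W$, indexed by the sets $W\subset\mathcal E$ with $|W|\leq hR/16$, which are consistent under restriction, and such that $L_vx=b_v$ holds $\mathbb P_W$-almost surely whenever $W$ contains all the edges at $v$.
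\end{lem}

\begin{proof}
Let $\Lambda_W$ be the set of $\lambda$ with $|\lambda|\leq R$ and $L^T\lambda$ supported in $W$. By (a), its elements satisfy $|\lambda|\leq R/2$. Hence $\Lambda_W$ is a subspace, and $L^T$ is injective on it. Let $\mathbb P_W$ be uniform on the nonempty affine space
$$\{x\colon\langle L^T\lambda,x\rangle=\langle\lambda,b\rangle\text{ for all }\lambda\in\Lambda_W\}.$$
For $t$ supported in $W$, the mean of $(-1)^{\langle t,x\rangle}$ is $(-1)^{\langle\lambda,b\rangle}$ if $t=L^T\lambda$ with $|\lambda|\leq R$, and is $0$ otherwise. This does not depend on $W$, which proves consistency. If $W$ contains the edges at $v$, then every $\lambda$ supported at $v$ lies in $\Lambda_W$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(4)\Rightarrow(2)$ and $(4)\Rightarrow(3)$ are clear.

$(1)\Rightarrow(4)$. Given $\eps$, take $S$ from relative specification. Take $F$ and $m_g$ from exactness, with $\sum_{s\in S}\|m_{sg}-m_g\|_1\leq\eps$. Consider a Poisson process of unit intensity on $G\times[0,1]\times[0,\infty)$. Among its points $(c,u,t)$ with $u<m_g(c)$, pick the one with least $t$, and call its first coordinate $c(g)$. Then $c(g)\in F^{-1}g$ and $\mathbb P(c(g)\neq c(g'))\leq\|m_g-m_{g'}\|_1$. Put
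$$A_c=\{g\colon c(sg)=c\text{ for all }s\in S\}.$$
Then $SA_c\cap A_{c'}=\emptyset$ for $c\neq c'$, and each $g$ lies in $A_{c(g)}$ with probability at least $1-\eps$.

Let $(\mu_g)$ be an $(F,\eps)$-pseudo-orbit with $\widetilde\pi\mu_g=g\nu$. Independently of the Poisson process, choose $y$ with law $\nu$ and, by disintegration, points $x_c\in\pi^{-1}(y)$ with laws $c^{-1}\mu_c$. By specification and measurable selection, there is a random $x\in\pi^{-1}(y)$ with $d(gx,gx_c)\leq\eps$ for $g\in A_c$. Its law $\mu$ projects to $\nu$, and $\mathbb E\,d(gx,gx_{c(g)})\leq2\eps$. The law of $gx_{c(g)}$ is an average of measures $f\mu_c$ with $f\in F$ and $fc=g$, and each of these is within $\eps$ of $\mu_g$. So $\mu$ $3\eps$-traces $(\mu_g)$, which proves relative shadowing.

By \cite[Theorem 1.2]{LW}, $\widetilde\pi$ is open. By compactness it is uniformly open for the metric $d$. So if $d_\infty(\widetilde\pi\mu,\nu)$ is small enough, we can choose $\mu_g$ over $g\nu$, for all $g$, as close to $g\mu$ as we wish. These form an $(F,\eps)$-pseudo-orbit, and a measure over $\nu$ which traces it is $d_\infty$-close to $\mu$.

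\smallskip
For the remaining implications, assume that $G$ is not exact. Choose a finite symmetric $S_0\ni e$ generating a non-exact subgroup, whose Cayley graph has edges $\{g,sg\}$. Put $D=|S_0|$. Theorem \ref{elek} gives $h$, which we may assume is the reciprocal of an integer. For every $R$ we obtain a graph $(V,\mathcal E)$ with $V\subset G$ and a linear system as in Lemma \ref{linear}. The constants $k$ and $\eta$ do not depend on $R$.

As $G$ is not amenable, there is a finite $T$ with $|TA|\geq kD|A|$ for all finite $A\subset G$. By Hall's theorem there is an injection $\iota\colon G\times\{1,\dots,kD\}\to G$ with $\iota(g,i)\in Tg$. Assign each edge to one of its endpoints. We store $x\in(\F_2^k)^{\mathcal E}$ in $\{0,1\}^G$ by writing the bits of the edges assigned to $v$ at the sites $\iota(v,\cdot)$, and zeros at unused sites. We store $b$ in the same way in a second copy of $\{0,1\}^G$.

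The equation $L_vx=b_v$ involves only sites in $TS_0v$. Fix $\eps>0$, independent of $R$, such that two measures at distance at most $\eps$ have $TS_0$-marginals within $\eta/2$ in total variation.

$(3)\Rightarrow(1)$. Let $\mu$ be the law of $(x,Lx)$ for uniform $x$, and let $\nu$ be the law of a uniform $b$. By Lemma \ref{linear}(a), any $R$ components of $Lx$ are independent and uniform. So $\widetilde\pi_0\mu$ and $\nu$ agree on every set of at most $R$ sites, and $d_\infty(\widetilde\pi_0\mu,\nu)\to0$ as $R\to\infty$.

Suppose that $\widetilde\pi_0\mu'=\nu$ and $d_\infty(\mu,\mu')\leq\eps$. Under $\mu'$, each equation fails with probability at most $\eta/2$. By Markov's inequality, $b$ is $\eta$-satisfiable with probability at least $1/2$. This contradicts Lemma \ref{linear}(b), so (3) fails.

$(2)\Rightarrow(1)$. Let $S$ and $\delta$ be arbitrary. Choose a finite $\Omega_0\supset TS_0$ such that measures with equal $\Omega_0$-marginals are $\delta$-close, and put $\Omega=\Omega_0\cup\Omega_0S$. Take $R\geq16|\Omega|/h$, and fix $b$ which is not $\eta$-satisfiable.

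Through the storage rule, Lemma \ref{local} gives consistent laws on $\{0,1\}^U$ for all $U\subset G$ with $|U|\leq|\Omega|$. Let $\mu_g$ be any measure whose $\Omega$-marginal is the translate of the law on $\Omega g$. For $s\in S$, the measures $s\mu_g$ and $\mu_{sg}$ have the same $\Omega_0$-marginal. So $(\mu_g)$ is an $(S,\delta)$-pseudo-orbit. Under a measure which $\eps$-traces it, each equation $L_vx=b_v$ would fail with probability at most $\eta/2$. Then $b$ would be $\eta$-satisfiable. So (2) fails.
\end{proof}

\section{$K$ is stably trivial if and only if $K$ is a retract}\label{section 4}

We begin with two permanence properties.

\begin{lem}\label{perm}
\textup{(1)} Let $p\colon L\to K$ be a $B$-map of convex $B$-systems which is affine on fibers and has a $B$-map as a right inverse. If $L$ is stably trivial, then so is $K$. If moreover $K$ has the general position property, then $K$ is $B$-conjugate to $E$.

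\textup{(2)} If $K_0=B$ and each $K_{n+1}$ is stably trivial over $K_n$, then $\varprojlim K_n$ is stably trivial over $B$.
\end{lem}

\begin{proof}
(1) Identify $E$ with $L\times Q^G$. Apply Theorem \ref{approx} to $p\times\id\colon L\times Q^G\to K\times Q^G$, or to the composite $L\times Q^G\to L\to K$. The right inverse gives (P1). Straight-line homotopies in the fibers of $L\times Q^G$ give (P2), because their tracks are mapped to segments.

(2) By induction there are $B$-conjugacies $K_n\times(Q^G)^n\to B\times(Q^G)^n$ which commute with the projections. Pass to the limit and use $Q^{\N}\cong Q$.
\end{proof}

\begin{lem}\label{box}
For $b\in B$, let $C(b)\subset\mathbb R^m$ be nonempty, compact, convex and continuous in $b$ for the Hausdorff metric. Then $K=\{(b,v)\colon v_g\in C(gb)\text{ for all }g\}$ is stably trivial over $B$.
\end{lem}

\begin{proof}
Let $D$ be the unit ball. Suppose first that every $C(b)$ has interior. Radial scaling from the center of mass identifies $C(b)$ with $D$, continuously in $b$. So $K\cong B\times D^G$.

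In general, let $L$ consist of all $(b,u^1,u^2,\dots)$ such that
$$u^n_g\in C(gb)+2^{-n}D\quad\text{and}\quad|u^{n+1}_g-u^n_g|\leq2^{1-n}$$
for all $n$ and $g$. Given $b$ and $u^n$, the allowed values of $u_g^{n+1}$ form the intersection of two continuously varying convex bodies with a common interior point. So they form a continuously varying convex body. By the first case and Lemma \ref{perm}(2), $L$ is stably trivial. It is convex over $B$. The map $L\to K$ given by $\lim_nu^n$ is affine on fibers, and constant sequences give a right inverse. Now apply Lemma \ref{perm}(1).
\end{proof}

\begin{lem}\label{tree}
Let $\Gamma$ be a nontrivial free group of finite rank and $P$ a compact metric space. Then the $\Gamma$-system $\M(P^\Gamma)$ is stably trivial over a point.
\end{lem}

\begin{proof}
First let $P=\{0,1\}^{\N}$, so that the coordinates of $P^\Gamma$ are indexed by pairs $(g,j)$ with $j\geq1$. In the Cayley tree with edges $\{g,sg\}$, for a vertex $v$ and an edge $a=\{v,v'\}$, put
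$$W_n(v)=\{(g,j)\colon d(g,v)+j\leq n\},\qquad W_n(a)=W_n(v)\cup W_n(v').$$
Then $W_{n+1}(v)\cap W_{n+1}(v')=W_n(a)$. Two distinct edges $a,a'$ at $v$ satisfy $W_n(a)\cap W_n(a')=W_n(v)$. Finally, $W_{n+1}(v)$ is the union of the sets $W_n(a)$ with $a\ni v$ and the single pair $(v,n+1)$.

Let $K_n$ be the system of families of laws on the windows $W_n(v)$ which agree across every edge. Let $K'_n$ be the system of families of laws on the windows $W_n(a)$ which agree at every vertex. Restriction gives maps $K_{n+1}\to K'_n\to K_n$. The system $K_0$ is a point, and the inverse limit is $\M(P^\Gamma)$.

To lift a point of $K_n$ to $K'_n$, we choose separately at each edge a law with two prescribed marginals. To lift a point of $K'_n$ to $K_{n+1}$, we choose separately at each vertex $v$ a law with prescribed marginals on the sets $W_n(a)$, $a\ni v$. By the intersection formulas there are no further constraints, and conditional independence provides a choice in both cases. The choices form a polytope $\{m\geq0\colon Am=\beta\}$ with a fixed matrix $A$. Such a polytope depends continuously on $\beta$ where it is nonempty \cite{Ho}. So Lemmas \ref{box} and \ref{perm}(2) apply.

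For general $P$, Milyutin's lemma \cite{Pe} gives a surjection $C\to P$ from the Cantor set and a continuous $\sigma\colon P\to\M(C)$ with $\sigma(x)$ supported on the fiber of $x$. The affine map $\M(C^\Gamma)\to\M(P^\Gamma)$ has the right inverse $\mu\mapsto\int\bigotimes_g\sigma(x_g)\,d\mu(x)$. Apply Lemma \ref{perm}(1).
\end{proof}

The next lemma carries this from free groups to all groups.

\begin{lem}\label{slater}
Let $P$ be compact and convex, and let $W\subset G$ be finite and nonempty. Let $\phi\colon B\times P^W\to\mathbb R$ be continuous, and convex in the second variable. Suppose that some $\sigma\colon B\to P$ satisfies $\phi(b,(\sigma(wb))_{w\in W})<0$ for all $b$. Then
$$K=\{(b,v)\in B\times P^G\colon\phi(gb,(v_{wg})_{w\in W})\leq0\text{ for all }g\in G\}$$
is stably trivial over $B$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the free group on the set $W$. It acts on $B$ and on $G$ through the natural homomorphism $\Gamma\to G$. For $z=(b,v)\in B\times P^\Gamma$, write $\phi(z)=\phi(b,(v_w)_{w\in W})$, and put
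$$\widehat K=\{z\colon\phi(fz)\leq0\text{ for all }f\in\Gamma\}.$$

We first retract $B\times P^\Gamma$ onto $\widehat K$. Choose $\alpha>0$ and $\theta\in(\frac12,1)$ such that $\phi(b,u)\leq-\alpha$ whenever each $u_w$ is within $1-\theta^2$ of $\sigma(wb)$. With $\phi_+=\max(\phi,0)$, put
$$\tau(z)=\min\Big(1,\ \frac2\alpha\sup_{f\in\Gamma}\theta^{|f|}\phi_+(fz)\Big),\qquad\rho(z)_f=(1-\tau(fz))v_f+\tau(fz)\sigma(fb).$$
The map $z\mapsto(b,\rho(z))$ is continuous and equivariant, and it fixes $\widehat K$ pointwise.

Let $t=\max_{w\in W}\tau(wz)$. Then $\tau(wz)\geq\theta^2t$ for all $w\in W$, and $t\geq\min(1,\phi_+(z)/\alpha)$. By the first inequality, $\rho(z)_w=(1-t)v_w+tu_w$ with $u_w$ within $1-\theta^2$ of $\sigma(wb)$. By convexity and the second inequality,
$$\phi(b,\rho(z))\leq(1-t)\phi_+(z)-t\alpha\leq0.$$
So $(b,\rho(z))\in\widehat K$.

For a $\Gamma$-system $V$, consider the subsystem
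$$V^\sharp=\{(x_g)\in V^G\colon wx_g=x_{wg}\text{ for all }w\in W,\ g\in G\}$$
of the $G$-shift. This construction preserves products and conjugacies, and $(Q^\Gamma)^\sharp\cong Q^G$. By Lemma \ref{tree}, the affine $G$-system $Y=\M(P^\Gamma)^\sharp$ is stably trivial. Define
$$p\colon B\times Y\to B\times P^G,\qquad p(b,\nu)=\Big(b,\Big(\int\rho(gb,v)_e\,d\nu_g(v)\Big)_{g\in G}\Big).$$
The coordinate of $p(b,\nu)$ at $wg$ equals $\int\rho(gb,v)_w\,d\nu_g(v)$. So $p$ takes values in $K$, by Jensen's inequality. It is affine on fibers. A right inverse sends $(b,v)\in K$ to $(b,\nu)$, where $\nu_g$ is the Dirac measure at $(v_{fg})_{f\in\Gamma}$. Apply Lemma \ref{perm}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{keller}]
$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$. Let $K\subset B\times P$. As $K$ is a retract of $E$, the map $K\to B$ is open, so $K_b$ is continuous in $b$. Embed $K$ in $B\times P^G$ by $(b,x)\mapsto(b,(gx)_g)$. The extension property gives a retraction $(b,v)\mapsto(b,r(b,v))$ of $B\times P^G$ onto $K$.

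Choose finite sets $W_n\ni e$ increasing to $G$ and numbers $\delta_n$ decreasing to $0$. Let $Z_n$ be the set of $(b,v)$ such that $v$ is a $(W_n,\delta_n)$-pseudo-orbit and $d(v_g,K_{gb})\leq\delta_n$ for all $g$. These sets decrease to the copy of $K$. After passing to a subsequence, we have $d(r(b,v),v_e)<2^{-n}$ on $Z_n$. Put
$$L_n=\{(b,v^1,\dots,v^n)\colon(b,v^i)\in Z_i\text{ for }i\leq n,\ d(v^i_g,v^{i+1}_g)\leq2^{-i}\text{ for }i<n,\ g\in G\}.$$
Over $L_n$, the conditions on $v^{n+1}$ are the translates of one convex inequality on the window $W_{n+1}$. The orbit of $r(b,v^n)$ satisfies it strictly. So $L_{n+1}$ is stably trivial over $L_n$, by Lemma \ref{slater}. The same holds for $L_1$ over $B$, using the orbit of $r(b,v)$ for a fixed constant $v$.

Thus $L=\varprojlim L_n$ is stably trivial. It is convex over $B$. The map $L\to K$ given by $\lim_nv^n_e$ is a $B$-map which is affine on fibers, and orbits give a right inverse. Lemma \ref{perm}(1) now gives (1), and also the sufficiency of the general position property. That property is necessary because $E$ has it.
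\end{proof}

\section{When $\M(P^G)$ is the Hilbert cube shift}\label{section 5}

In this section the base is a point. Theorem \ref{shifts}(1) follows from Theorem \ref{keller} and the next lemma.

\begin{lem}\label{gp}
If $P$ has at least two points, then $\M(P^G)$ has the general position property.
\end{lem}

\begin{proof}
Choose $p_+,p_-\in P$ and $\alpha\colon P\to[-1,1]$ with $\alpha(p_\pm)=\pm1$. Given $\eps\in(0,1)$, take an odd prime $k$ with $(1-\eps)^k<\eps/(8k^2)$. Take a $k$-element set $H\subset G$ which is not a coset of a subgroup. Since $k$ is prime, $Hg=H$ only for $g=e$. Put
$$D(\mu)=\int\prod_{h\in H}\alpha(x_h)\,d\mu(x).$$
Let $\mu^\eps$ be obtained from $\mu$ by replacing each coordinate, independently with probability $\eps$, by a uniform element of $\{p_+,p_-\}$. Then $|D(\mu^\eps)|\leq(1-\eps)^k$.

For $t\in[0,1]^G$ we define a measure $\nu_t$ as follows. Select each $g$ independently with probability $t_g/(2k^2)$. Keep a selected $g$ if $Hg$ is disjoint from $Hg'$ for every other selected $g'$. Then choose $x\in\{p_+,p_-\}^G$ uniformly, subject to $\prod_{h\in H}\alpha(x_{hg})=1$ for every kept $g$. The map $t\mapsto\nu_t$ is continuous and equivariant, and $D(\nu_t)$ is the probability that $e$ is kept. This is $0$ if $t_e=0$, and at least $1/(4k^2)$ if $t_e=1$.

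So $\Phi(\mu,t)=(1-\eps)\mu^\eps+\eps\nu_t$ is equivariant and lies within $2\eps$ of $\mu$. Moreover, $D(\Phi(\mu,t))$ is below $\eps/(8k^2)$ if $t_e=0$, and above it if $t_e=1$.

Now let $f\colon V\to\M(P^G)$ be equivariant, and let $A_0,A_1\subset V$ be disjoint closed sets. Take $\tau\colon V\to[0,1]$ equal to $i$ on $A_i$. The map $v\mapsto\Phi(f(v),(\tau(gv))_g)$ is $2\eps$-close to $f$, and it sends $A_0$ and $A_1$ to disjoint sets. The latter condition is open. Apply Baire's theorem to countably many pairs $A_0,A_1$ which separate the points of $V$.
\end{proof}

\begin{lem}\label{crit}
Identify an affine system $K$ with its set of orbits in $K^G$. Suppose that for every $n$ there is an equivariant $r_n\colon K^G\to K$ with $\|r_n|_K-\id\|<2^{-n}$. Then $K$ has the extension property.
\end{lem}

\begin{proof}
It suffices to retract $K^G$ onto $K$. By compactness, there are a finite symmetric $S_n$ and $\delta_n>0$ such that $d(r_nv,v_e)<2^{-n}$ for all $(S_n,\delta_n)$-pseudo-orbits $v$.

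Put $f_1=r_1$. Suppose that $f_n\colon K^G\to K$ is equivariant and $\|f_n|_K-\id\|<2^{-n}$. Write $S=S_{n+1}$ and $\delta=\delta_{n+1}$. The set
$$O=\{v\colon d(f_nv,v_e)<2^{-n},\ d(sv_e,v_s)<\delta/2\text{ for all }s\in S\}$$
is a neighborhood of $K$. Take $\tau_0\colon K^G\to[0,1]$ equal to $1$ on $K$ and to $0$ off $O$, and put
$$\tau(v)=\min_{g\in\langle S\rangle}\big(\tau_0(gv)+\delta|g|_S/2\big),\qquad u(v)=(1-\tau(v))f_n(v)+\tau(v)v_e.$$
Then $\tau=1$ on $K$, $\tau=0$ off $O$, and $|\tau(sv)-\tau(v)|\leq\delta/2$ for $s\in S$. Hence $(u(gv))_g$ is an $(S,\delta)$-pseudo-orbit. Put $f_{n+1}(v)=r_{n+1}((u(gv))_g)$. This map equals $r_{n+1}$ on $K$, and $\|f_{n+1}-f_n\|\leq2^{1-n}$. The limit of the maps $f_n$ is the required retraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shifts}(2)]
Let $N\lhd G$ be free with $G/N$ amenable, and let $K=\M(P^G)$. We verify the hypothesis of Lemma \ref{crit}. Given $\eps>0$, choose a finite $\Omega\ni e$ with $\sum_{g\notin\Omega}w_g<\eps$. Let $F\subset G$ be a set of representatives for a F\o lner set of $G/N$.

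Give the elements of $G/N$ independent uniform marks. For $g\in G$, let $c(g)$ be the element of $F^{-1}g$ whose coset has the least mark. If the F\o lner set is invariant enough, then with probability at least $1-\eps$ all the elements $c(\omega)$, $\omega\in\Omega$, lie in one coset of $N$. In that event they lie in one right coset of the subgroup $\Gamma$ generated by the finite set $N\cap F^{-1}\Omega F$.

The group $\Gamma$ is free of finite rank, and $P^{F\Gamma}=(P^F)^\Gamma$ is a full $\Gamma$-shift. Put $K_0=\M(P^{F\Gamma})$. There is a $\Gamma$-equivariant retraction $R\colon K_0^\Gamma\to K_0$. This follows from Lemma \ref{tree}, and is trivial if $\Gamma$ is trivial.

For $v\in K^G$ and $c\in G$, apply $R$ to the $F\Gamma$-marginals of $(v_{\gamma c})_{\gamma\in\Gamma}$, and translate the result to a law on $P^{F\Gamma c}$. By equivariance of $R$, this law depends only on the coset $\Gamma c$. Choose independent samples $y^{\Gamma c}$ from these laws, independently of the marks. Let $r(v)$ be the law of the configuration $x_g=y_g^{\Gamma c(g)}$. The map $r\colon K^G\to K$ is continuous and equivariant.

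If $v$ is the orbit of $\mu$, then $y^{\Gamma c}$ has the law of the restriction of $\mu$ to $F\Gamma c$. On the event above, $x|_\Omega$ is read from a single sample. Hence $d(r(v),\mu)\leq2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shifts}(3)]
A retract of $Q^G$ has shadowing, so the first assertion follows from Theorem \ref{main}.

The group $G=SL_n(\Z)$, $n\geq3$, contains $H=\Z^2\rtimes SL_2(\Z)$ with infinite index. Suppose that $\M(\{0,1\}^G)$ is a retract of $Q^G$. As $H$-systems, $Q^G$ is the Hilbert cube shift and $\{0,1\}^G$ is the full shift over a Cantor set. Let $C_N$ be the set of $N$th roots of unity. It is a retract of the Cantor set, so $\M(C_N^H)$ has the extension property for $H$, for every $N$.

By relative property (T) \cite[Section 4.2]{BHV}, there are a finite $S\subset H$ and $\kappa>0$ such that every unitary representation of $H$ with an $(S,2\kappa)$-invariant unit vector has a nonzero $\Z^2$-invariant vector. Fix $N>4\pi/\kappa$.

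For $\theta\in[0,1]$, consider the cocycle $c_\theta((u,A),(v,A'))=\exp(i\theta\det(u,Av))$ on $H$. Put
$$Z_\theta=\{a\colon H\times H\to\mathbb T\ \mid\ a(s,tg)\,a(t,g)=c_\theta(s,t)\,a(st,g)\text{ for all }s,t,g\},$$
with the action $(ha)(s,g)=a(s,gh)$. This set contains $c_\theta$ and is a coset of the compact group $Z_0$. So it carries an invariant Haar measure. Together the sets $Z_\theta$ form a compact $H$-system $Z$.

For $a\in Z_0$, take $\zeta$ uniform in $\mathbb T$. Round each number $a(g,e)\zeta$, independently, to one of the two adjacent points of $C_N$, with probabilities given by linear interpolation. Let $f(a)$ be the law of the resulting $x\in C_N^H$. Since $a(gh,e)=a(g,h)a(h,e)$, the map $f$ is equivariant. Also $|x_s-a(s,e)x_e|\leq4\pi/N$ almost surely. Extend $f$ equivariantly to $Z$. By compactness, for all small $\theta$ we have
\begin{equation}\label{almost}
\int|x_s-a(s,e)x_e|^2\,df(a)(x)<\kappa^2\qquad(a\in Z_\theta,\ s\in S).
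\end{equation}

Fix such a $\theta$ with $\theta/\pi$ irrational. The measure $m=\int\delta_a\times f(a)\,da$ on $Z_\theta\times C_N^H$ is invariant. The unitaries
$$(U_s\xi)(a,x)=\overline{a(s,e)}\,\xi(sa,sx)$$
on $L^2(m)$ satisfy $U_tU_s=\overline{c_\theta(s,t)}\,U_{st}$. So $T\mapsto U_s^{-1}TU_s$ is a unitary representation of $H$ on the Hilbert--Schmidt operators. By \eqref{almost}, the rank-one projection onto the function $x_e$ is $(S,2\kappa)$-invariant.

Hence some nonzero compact operator commutes with all $U_u$, $u\in\Z^2$. These unitaries therefore preserve a nonzero finite-dimensional subspace. The two generators of $\Z^2$ commute on it up to the scalar $\exp(\pm2i\theta)$. Taking determinants shows that this scalar is a root of unity, a contradiction.
\end{proof}

\appendix
\section{Proof of Theorem \ref{approx}}\label{app}

Let $\Aut(E)$ be the group of $B$-conjugacies of $E$. A closed subset $A$ of a $B$-system $V$, not necessarily invariant, is \textbf{thin} if $\id_V$ is a uniform limit of $B$-maps whose images miss $A$. For $z=(b,y)\in E$, write $y_g(n)$ for the $n$th coordinate of $y_g\in Q$. The \textbf{faces} $\{y_e(n)=i\}$, $i=0,1$, are thin.

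We use the estimated homeomorphism extension theorem \cite[Theorem 5.3.7]{vM}: a homeomorphism between $Z$-sets of $Q$ which moves points less than $\eps$ extends to a homeomorphism of $Q$ which moves points less than $\eps$. Closed subsets of finite unions of faces of $Q$ are $Z$-sets.

\begin{lem}\label{move}
Let $C\subset E$ be closed and invariant, and let $A\subset C$ be thin in $E$. Let $H\colon C\times[0,1]\to E$ be a homotopy of $B$-maps starting at the inclusion. Let $q$ be a map from $E$ to a metric space such that $\operatorname{diam}qH(\{z\}\times[0,1])<\eps$ for all $z\in C$. Then for every $\eta>0$ there is $h\in\Aut(E)$ with $\|qh-q\|<\eps$ and $d(hz,H_1z)<\eta$ for all $z\in A$.
\end{lem}

\begin{proof}
For $m\geq2$, let $a_g\in[0,1]^m$ be the first $m$ coordinates of $y_g$, and let $u_g$ be the next $m$. We use the sup norm on $\mathbb R^m$. Let $\rho$ be the homothety of $[0,1]^m$ onto $[2^{-m},1-2^{-m}]^m$. Call a closed set $A$ \emph{loadable} if, for all $m$, all finite $\Omega\subset G$ and all $r>0$, there is $\psi\in\Aut(E)$ with $\|\psi-\id\|<2^{3-m}$ such that
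\begin{equation}\label{load}
|a_g-\rho(u_g)|<r\quad\text{for all }g\in\Omega
\end{equation}
holds on $\psi(A)$.

\textbf{Step 1:} \emph{faces are loadable, with $\|\psi-\id\|<2^{2-m}$.}

Consider the face $\{y_e(n)=i\}$. Let $\Omega=\{g_1,\dots,g_l\}$ and $N\geq\max(n,m+3)$. Inserting $l$ zeros after the $N$th coordinate embeds the corresponding face of $Q$ as a $Z$-set. Extend this to a homeomorphism of $Q$ moving points less than $2^{1-N}$, and apply it at every site.

Next, for each $j\leq l$, move coordinate $N+j$ from every site $g$ to the site $g_jg$. This is an element of $\Aut(E)$ which moves points by at most $2^{-N}$. The image of the face now satisfies $y_g\in W$ for all $g\in\Omega$, where $W=\bigcup_{j\leq l}\{x\in Q\colon x_{N+j}=0\}$.

Finally, with $a=(x_1,\dots,x_m)$, the map $x\mapsto(\rho(a),a,0,x_{m+1},x_{m+2},\dots)$ embeds $W$ as a $Z$-set and moves points less than $2^{1-m}$. Extend it to $Q$ and apply it at every site. The composite of the three maps is the required $\psi$.

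\textbf{Step 2:} \emph{the lemma holds when $A$ is loadable.}

Extend $H$ to a homotopy of $B$-maps on $E$ with $H_0=\id$. Choose $\eps'<\eps$ and an open $O\supset C$ such that the tracks of points of $O$ have $q$-images of diameter less than $\eps'$. Choose $\delta>0$ such that $q$ varies by less than $(\eps-\eps')/3$ over distance $2\delta$. Choose a finite $F\ni e$ with $\sum_{g\notin F}w_g<\delta$. Choose $\kappa\colon E\to[0,1]$, equal to $1$ near $C$, with $\kappa(gz)=0$ for $g\in F$ and $z\notin O$.

Let $m$ be large. For $z=(b,y)$, put $z^*=(b,y^*)$ with $y^*_g=(u_g,0,0,\dots)$. Let $\gamma_g(t)$ be the piecewise affine path with $\gamma_g(j/m)=\rho(a_g(H_{j/m}z^*))$ for $0\leq j\leq m$. As $m\to\infty$, the distance in $Q$ between $(\gamma_g(t),0,\dots)$ and the $g$th coordinate of $H_tz^*$ tends to $0$, uniformly in $z$, $g$ and $t$.

Take a Lipschitz $\chi\colon[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[2^{-m-1},\infty)$. Keeping all other coordinates fixed, consider the equations
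$$\dot a_g=\kappa(gz^*)\;\chi\Big(\max_{s\in FF^{-1}}|a_{sg}-\gamma_{sg}(t)|\Big)\;\dot\gamma_g(t)\qquad(g\in G).$$
The right side is uniformly Lipschitz in $a\in\ell^\infty(G,\mathbb R^m)$. Its $g$th component vanishes when $a_g$ is near the boundary of the cube, so the flow preserves $E$ in both time directions. The Picard iterates are continuous for the product topology and converge uniformly. Hence the time-one map $\Phi$ belongs to $\Aut(E)$.

We estimate $d(q\Phi z,qz)$. If no site of $F$ ever moves, then $d(\Phi z,z)<\delta$. Otherwise $z^*\in O$. Let $t_0$ and $t_1$ be the infimum and supremum of the times at which some site of $F$ has nonzero velocity. At these two times $|a_f-\gamma_f|\leq2^{-m}$ for all $f\in F$. So, for large $m$, the points $z$ and $\Phi z$ lie within $2\delta$ of $H_{t_0}z^*$ and $H_{t_1}z^*$ respectively. In both cases,
\begin{equation}\label{control}
d(q\Phi z,qz)<\eps'+\tfrac23(\eps-\eps').
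\end{equation}

Suppose that $a_g=\rho(u_g)$ and $\kappa(gz^*)=1$ for all $g$. Then $a(t)=\gamma(t)$ is the solution, so for large $m$ we have
\begin{equation}\label{carry}
d(\Phi z,H_1z^*)<\eta/2.
\end{equation}
By compactness, there are a finite $\Omega_0\ni e$ and $r_0>0$ such that \eqref{carry} holds whenever $|a_g-\rho(u_g)|<r_0$ and $\kappa(gz^*)=1$ for all $g\in\Omega_0$.

Load $A$ by $\psi$, with $\Omega\supset\Omega_0$ large and $r<r_0$ small. For $z\in A$ and $g\in\Omega_0$ we then have $d(g(\psi z)^*,gz)<2^{4-m}$. Since $gz\in C$ and $m$ is large, it follows that $\kappa(g(\psi z)^*)=1$ and $d(H_1(\psi z)^*,H_1z)<\eta/2$. By \eqref{control} and \eqref{carry}, $h=\Phi\psi$ has the required properties.

\textbf{Step 3:} \emph{thin sets are loadable.}

Let $A$ be thin, and put $T_i=\{y_e(m+1)=i\}$. Choose a $B$-map $f\colon E\to E\setminus A$ with $\|f-\id\|<2^{-m}$. Apply Step 2 to the face $T_1$, with $C=E$, $q=\id$ and the straight-line homotopy to $f$. We obtain $h_0\in\Aut(E)$ with $\|h_0-\id\|<2^{-m}$ and $h_0(T_1)\cap A=\emptyset$.

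Let $\psi_1$ load $T_0$ as in Step 1. Then \eqref{load} holds on $\psi_1(U)$ for some neighborhood $U$ of $T_0$. The coordinate $y_e(m+1)$ is bounded away from $1$ on $h_0^{-1}(A)$. So a suitable homeomorphism of $[0,1]$, applied to coordinate $m+1$ at every site, gives $\lambda\in\Aut(E)$ with $\lambda h_0^{-1}(A)\subset U$. Take $\psi=\psi_1\lambda h_0^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $\mathcal H$ be the uniform closure of $\{ph\colon h\in\Aut(E)\}$. It is a complete metric space. Conditions (P1) and (P2) are preserved by composition with elements of $\Aut(E)$ and by uniform limits. So they hold for every $q\in\mathcal H$, and every such $q$ is onto. Together with Lemma \ref{move}, (P2) gives:
\begin{itemize}
\item[$(*)$] If $q\in\mathcal H$, $C\subset E$ is thin and invariant, and $f\colon C\to E$ is a $B$-map with $\|qf-q|_C\|<\eps$, then there are $h\in\Aut(E)$ with $\|qh-q\|<\eps$ and $h|_C$ arbitrarily close to $f$.
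\end{itemize}

\textbf{Step 1:} \emph{if $A\subset K$ is thin and invariant, then $q^{-1}(A)$ is thin for a dense set of $q\in\mathcal H$.}

The sets $E_n=\{y_g(j)=0\text{ for all }g\text{ and all }j>n\}$ are thin and invariant, and the projections onto them converge to $\id$. By Baire's theorem, it suffices to show that the open condition $q(E_n)\cap A=\emptyset$ is dense.

Given $q$, take a $B$-map $k\colon K\to K\setminus A$ close to $\id$. Take $s$ from (P1), so accurate that $qsk(K)$ misses $A$. Apply $(*)$ to $f=skq|_{E_n}$.

\textbf{Step 2:} \emph{for a face $T$, there is a dense set of $q\in\mathcal H$ such that $q^{-1}(qz)=\{z\}$ for all $z\in T$.}

For $\eta>0$, consider the condition
\begin{equation}\label{sat}
z\in T,\ qz=qz'\ \Longrightarrow\ d(z,z')<6\eta.
\end{equation}
It is open in $q$, so it suffices to show that it is dense.

Let $q_0\in\mathcal H$ and $\eps>0$. Consider the space of sequences of $B$-maps $j\colon E\to K$ and $k_n\colon K\to K$ with $\|k_n-\id\|<1/n$. By general position and Baire's theorem, there is such a sequence with $\|j-q_0\|<\eps$ in which every map $j\sqcup k_n\colon E\sqcup K\to K$ is injective. Then $j$ is an embedding and $A=j(E)$ is thin. Let $D\colon K\to E$ be a $B$-map extending $j^{-1}$.

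By Step 1, choose $q\in\mathcal H$ with $\|q-j\|<\eps$ and $C=q^{-1}(A)$ thin. Decrease $\eta$ so that $q$ varies by less than $\eps$ over distance $2\eta$. On $C$ we have $jDq=q$, so $qDq$ is within $\eps$ of $q$ there. By $(*)$, there is $h$ with $\|qh-q\|<\eps$ and $d(hz,Dqz)<\eta$ on $C$. Put $q_1=qh^{-1}$. By compactness there is an open $O\supset A$ such that
\begin{equation}\label{decode}
q_1z\in O\ \Longrightarrow\ d(z,Dq_1z)<\eta.
\end{equation}

Take $s$ from (P1) for $q_1$, so accurate that $f=sj$ satisfies $q_1f(E)\subset O$ and $\|Dq_1f-\id\|<\eta$. By \eqref{decode}, $\|f-\id\|<2\eta$. Apply Lemma \ref{move} to $T$, with the straight-line homotopy to $f$ and the identity as control map. We get $h'\in\Aut(E)$ with $\|h'-\id\|<2\eta$ and $q_1h'(T)\subset O$.

Then $q_2=q_1h'$ is within $2\eps$ of $q$, hence within $4\eps$ of $q_0$. If $z\in T$ and $q_2z=q_2z'$, then \eqref{decode} gives $d(h'z,h'z')<2\eta$. So $q_2$ satisfies \eqref{sat}.

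\textbf{Step 3:} \emph{every $q_0\in\mathcal H$ is within $3\eps$ of some $q'\in\mathcal H$ whose fibers have diameter less than $3\eps$.}

Take $s$ with $\|q_0s-\id\|<\eps$. Take $\delta<\eps$ such that $s$ varies by less than $\eps$ over distance $4\delta$. Take $n$ such that $q_0$ varies by less than $\delta$ over distance $2^{-n}$, and write $t_g(z)=y_g(n)$.

Apply $(*)$ to $sq_0$ on the thin invariant set $\{t_g=0\text{ for all }g\}$. We obtain $h_1$ with $\|q_0h_1-q_0\|<\eps$ and, by compactness, a finite $F$ and $r>0$ such that
\begin{equation}\label{bottom}
t_g(z)\leq r\text{ for all }g\in F\ \Longrightarrow\ d(h_1z,sq_0z)<\eps.
\end{equation}
Choose $\eta$ such that $h_1$ varies by less than $\eps$ over distance $2\eta$, and choose an integer $M>\max(1/r,2/\eta)$.

By Step 2 there is $q\in\mathcal H$ with $\|q-q_0\|<\delta$ whose fiber through $z$ is a singleton whenever $t_e(z)=1$. By equivariance, the same holds whenever $t_g(z)=1$ for some $g$. By compactness we can choose, one after another, numbers $0<\tau_1<\dots<\tau_{M-1}<1$ such that whenever $qz=qz'$:
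\begin{itemize}
\item[(a)] if $t_g(z)\geq\tau_1$ for some $g\in F$, then $d(z,z')<\eta$;
\item[(b)] for every $g$ and $i$, if $t_g(z)\geq\tau_{i+1}$, then $t_g(z')>\tau_i$.
\end{itemize}
Let $\lambda\in\Aut(E)$ apply to every $t_g$ an increasing homeomorphism of $[0,1]$ which sends each $\tau_i$ to $i/M$. Then $\|q_0\lambda-q_0\|<\delta$.

Let $qz=qz'$. There are two cases.

\emph{Case 1:} $t_g(z)\geq\tau_1$ or $t_g(z')\geq\tau_1$ for some $g\in F$. By (b), $|t_g(\lambda z)-t_g(\lambda z')|\leq2/M$ for all $g\in G$. With (a) this gives $d(\lambda z,\lambda z')<2\eta$. So $d(h_1\lambda z,h_1\lambda z')<\eps$.

\emph{Case 2:} otherwise, \eqref{bottom} applies to both $\lambda z$ and $\lambda z'$. Since $d(q_0\lambda z,q_0\lambda z')<4\delta$, we get $d(h_1\lambda z,h_1\lambda z')<3\eps$.

Thus $q'=q(h_1\lambda)^{-1}$ has fibers of diameter less than $3\eps$. Also $\|q'-q_0\|=\|q-q_0h_1\lambda\|<2\delta+\eps$. This proves Step 3.

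Having all fibers of diameter less than a given number is an open condition on $\mathcal H$, and by Step 3 it is dense. By Baire's theorem, the injective maps are dense in $\mathcal H$. They are onto, so they are $B$-conjugacies.
\end{proof}

\end{document}
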